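\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\quo}{\operatorname{quo}}
\newcommand{\rem}{\operatorname{rem}}
\begin{document}
\title{Monte Carlo with composite fermions: From cubic to linear cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jain-Kamilla wave function of $N$ composite fermions is ordinarily
recomputed at every Monte Carlo step, in order $N^3$ operations. We show
that its dependence on any one electron at $\nu=n/(2pn+1)$ is given exactly
by a determinant of order $pn+1$, and that the data defining this determinant
can be carried along the random walk. A complete Metropolis step then takes
$O(n^2N)$ arithmetic operations at fixed $p$, and the linear dependence on
$N$ is optimal. The method also applies to states with quasiparticles and
quasiholes, and it costs $O(N^2)$ for the composite fermion Fermi sea.
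\end{abstract}

\maketitle

The fractional quantum Hall effect \cite{Tsui} at the filling factors
$\nu=n/(2pn+1)$ is understood as the integer effect of composite fermions
(CFs), electrons carrying $2p$ vortices each, which fill $n$ Landau-like
levels called $\Lambda$ levels \cite{Jain}. The same particles form a Fermi
sea as $n\to\infty$ \cite{HLR}. The theory comes with explicit wave functions,
and most of its numerical predictions are Monte Carlo averages over them.

The size of the systems that can be studied is limited by the projection into
the lowest Landau level (LLL). Direct projection \cite{Dev} is generally
feasible for only about ten electrons. Jain and Kamilla (JK) \cite{JK} removed
this barrier by projecting the Slater determinant element by element. They
also pointed out the price: every element now depends on every coordinate, so
that the usual rank one update \cite{CCK} is lost. Later work has made the
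elements cheaper and more stable \cite{MS}, and the quaternion formulation of
Gattu and Jain \cite{GJ}, the most powerful at present, reaches about a
thousand electrons. As far as we know, all of these methods refill an
$N\times N$ matrix after each move, at a cost of at least $N^2$, and take its
determinant, at a cost of order $N^3$. Low rank formulas have been used to
relate different states at the same configuration \cite{Lee}, and steps of
order $N$ are available for the Laughlin state and its quasiparticle
\cite{MB}, but not for 2/5, 3/7, {\em etc}.

We show in this Letter that the price need not be paid. We give a
representation of the JK wave function in which a Metropolis step takes a
number of operations linear in $N$, and we prove that no exact evaluation has
a better order in $N$. The wave function is unchanged, so its established
accuracy and the statistics of the random walk carry over.

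We work on the sphere \cite{Haldane,disk}, with spinor coordinates $(u_j,v_j)$
and effective monopole strength $q\geq0$, the case treated by JK. Apart from
gauge phases, their wave function is
$\Phi_{CF}=\Det[{\cal P}\,Y_\alpha(\Omega_j)J_j^p]$. Here the $Y_\alpha$ are
the occupied orbitals, ${\cal P}$ projects the $j$th electron into the LLL,
and $J_j=\prod_{l\neq j}(u_jv_l-v_ju_l)$. We need a single fact from
Ref.~\cite{JK}: for an orbital in the $\Lambda$ level $\lambda=0,1,\dots$, the
projection acts on $J_j^p$ as a linear combination, with constant
coefficients, of the operators
\begin{equation}
u^av^b\,\partial_u^{\,s}\,\partial_v^{\,\lambda-s}\;,\qquad
a,b\geq0\;,\quad a+b=2q+\lambda\;.
\label{ops}
\end{equation}
Set $z=v/u$, $\partial=d/dz$ and $D=p(N-1)$. A homogeneous function of degree
$d$ has the form $u^dF(z)$, and $\partial_v$ and $\partial_u$ act on $F$ as
$\partial$ and $d-z\partial$. Each orbital is therefore represented by a
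differential operator $O_\alpha$ in $z$, of order at most $\lambda$, whose
coefficients are polynomials of degree at most $2q+2\lambda$. We have
$\Phi_{CF}\propto\Psi\prod_ju_j^{2q+2D}$, with the antisymmetric polynomial
\begin{equation}
\Psi=\Det\left[(O_\alpha P_j^p)(z_j)\right]\;,\qquad
P_j(z)=\prod_{l\neq j}(z-z_l)\;.
\label{psi}
\end{equation}

Let $N-k$ of the occupied orbitals be arbitrary combinations of the $n(2q+n)$
states in the lowest $n$ levels, leaving $h_0=n(2q+n)-(N-k)$ holes. Let the
other $k$ be combinations of states in the lowest $t$ levels, with $t>n$ (for
$k=0$ we set $t=n$). We assume $N>n$ and define
\begin{equation}
r=n+kt\;,\qquad h=h_0+k(t-1)\;,\qquad m=pr+h+1\;.
\label{m}
\end{equation}
For $n$ filled levels, $r=n$, $h=0$ and $m=pn+1$. Our main result is that the
following statements hold at every configuration with $\Psi\neq0$.

(i) As a function of the coordinate of any one electron, $\Psi$ is a constant
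times the $m\times m$ determinant in Eq.~(\ref{small}) below.

(ii) A stored array of $O(m(N+m))$ numbers suffices to obtain the exact ratio
of wave functions for a move of any electron to any position. Computing the
ratio, and updating the array if the move is accepted, takes $O(m^2N+m^4)$
arithmetic operations. The array is initialized in $O(mN(N+m))$ operations.

The idea is to shift attention from the matrix in Eq.~(\ref{psi}) to the
differential operators acting in it. An electron at $w$ enters all the other
rows through the same factor $(z-w)^p$. This factor can be absorbed into the
operators, where it amounts to a few linear conditions located at $w$, much as
in Christoffel's formula for orthogonal polynomials \cite{Szego}. We keep
track of these conditions with reduced bases of polynomial vectors, a standard
tool of system theory and rational interpolation \cite{Forney,VBB,JNSV}. What
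is new is that a move, although it alters the interpolation data at all $N$
points, modifies the basis only at the old and new positions of one electron.

We begin by writing the operators as polynomial vectors. Form a column $X$ of
$r$ operators, arranged in strings. The first string is
$1,\partial,\dots,\partial^{n-1}/(n-1)!$. Each of the $k$ additional operators
$O$ contributes a string $\dots,[[O,z],z],[O,z],O$ of length $t$. In every
string, commutation with $z$ sends a member to its predecessor. It sends the
first member to zero, because it lowers the order of an operator. Hence
$Xz=(z+S)X$, where the constant matrix $S$ has $S_{s+1,s}=1$ within each string
and vanishes otherwise. To a row $b(z)$ of $r$ polynomials we attach the
operator $L_b=\sum_sb_s(z)X_s$. Different rows are regarded as distinct even
if they give the same operator. Then
\begin{equation}
L_b\circ(z-w)=L_{bT_w}\;,\qquad T_w=z-w+S\;.
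\label{T}
\end{equation}
Since $T_w$ is monic in $z$, any $b=\sum_ab^{(a)}z^a$ can be divided by it,
using Horner's rule. The remainder is the constant row
\begin{equation}
c(b)=\sum_ab^{(a)}(w-S)^a\;,\qquad\text{so that}\qquad c(zb)=c(b)(w-S)\;.
\label{c}
\end{equation}
Dividing $p$ times gives the unique decomposition
$b=\quo_w(b)\,T_w^p+\rem_w(b)$, in which $\rem_w(b)$ has degree less than $p$
and thus consists of $pr$ numbers.

The geometry enters only through the behavior at $z=\infty$. Let $\deg F$
denote the order of growth of a rational function there. For an operator $L$
of order less than $n$ with polynomial coefficients, define
$G_d(L)=\max\{\deg LF:\deg F\leq d\}$. It is enough to test the powers
$F=z^\mu$ with integer $\mu\leq d$, including negative $\mu$. To evaluate
$G_d$ for $d\geq n-1$, introduce the operators $Z_0,\dots,Z_{n-1}$ by
\begin{equation}
Z_\beta=\binom{d-\beta-z\partial}{n-1-\beta}\frac{\partial^\beta}{\beta!}\;,
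\qquad
Z_\beta z^\mu=\binom{\mu}{\beta}\binom{d-\mu}{n-1-\beta}z^{\mu-\beta}\;.
\label{Z}
\end{equation}
Each $Z_\beta$ is a combination of the $z^{s-\beta}\partial^s$ with
$\beta\leq s<n$, and the coefficient of $\partial^\beta$ is a nonzero
constant. Every $L$ is therefore uniquely of the form
$\sum_\beta a_\beta(z)Z_\beta$ with polynomial $a_\beta$. By Eq.~(\ref{Z}),
$\deg Z_\beta z^\mu\leq d-n+1$ for all $\mu\leq d$. At $\mu=d-n+1+\beta$,
equality holds for $Z_\beta$ and for no other member of the set. Consequently
\begin{equation}
G_d\Big(\sum_\beta a_\beta Z_\beta\Big)=d-n+1+\max_\beta\deg a_\beta\;.
\label{G}
\end{equation}
Now let $L$ be the operator formed from the first $n$ entries of a row $b$,
and let $g$ be the largest degree among its remaining entries ($g=-\infty$ if
these are absent or zero). We assign to $b$ two {\em heights},
\begin{equation}
H(b)=\max\{G_D(L)-D-2q,\;g\}\;,\qquad
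H'(b)=\max\{G_{D-p}(L)-D-2q,\;g-p\}\;.
\end{equation}
Equation~(\ref{G}) applies to both, since $N>n$ implies $D-p\geq n-1$. Each
height increases by one when $b$ is multiplied by a linear polynomial.
Multiplication by $(z-w)^p$ maps the functions of degree at most $D-p$ onto
those of degree at most $D$, and $T_w^p$ is monic and does not mix the
strings. Thus, for every $w$,
\begin{equation}
H'(bT_w^p)=H(b)\;.
\label{height}
\end{equation}

Let $V$ be the vector space of rows with $H\leq0$. By Eq.~(\ref{G}), its
dimension is $n(2q+n)+kt=N+h$. It contains the $N$ occupied operators. Indeed,
the $k$ additional ones are represented by unit rows. The others have
$G_D\leq D+2q$, because the operators (\ref{ops}) produce no negative power of
$u$ from $u^{D-\mu}v^\mu$ when $\mu\leq D$. These $N$ rows are independent
since $\Psi\neq0$. We choose $h$ linear functionals $\eta$ on $V$ whose common
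null space is their span. Like the $O_\alpha$, the $\eta$ do not depend on the
configuration and are tabulated once.

Similarly, let $E$ be the space of rows with $H'\leq0$. It contains every row
of degree less than $p$, because $q\geq0$. It follows from Eq.~(\ref{height})
that
\begin{equation}
b\mapsto(\quo_wb,\;\rem_wb)
\label{split}
\end{equation}
maps $E$ bijectively onto $V\oplus\mathbb{C}^{pr}$, and so $\dim E=N-1+m$. In
fixed bases, the determinant of this map is a polynomial in $w$ with no zeros.
It is therefore independent of $w$.

We can now prove (i). Single out the $i$th electron, and write $w=z_i$ and
$Q=P_i$. Define the functionals
\begin{equation}
\rho_j(b)=(L_bP_j^p)(z_j)\;,\qquad
\varphi_j(b)=(L_bK_j^p)(z_j)\;,\qquad K_j=\frac{Q(z)}{z-z_j}\;,
\end{equation}
the first for all $j$ and the second for $j\neq i$. The $\rho_j$ are the rows
of the JK matrix. The $\varphi_j$ {\em do not depend on} $w$. Since
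$P_j=(z-w)K_j$, Eq.~(\ref{T}) gives
\begin{equation}
\varphi_j(bT_w^p)=\rho_j(b)\;,\qquad j\neq i\;.
\label{absorb}
\end{equation}
All dependence on $w$ is collected in the $m$ functionals
\begin{equation}
\sigma_w(b)=\big(\rem_wb,\;\;\eta(\quo_wb),\;\;\rho_i(\quo_wb)\big)\;,
\qquad b\in E\;.
\end{equation}
Consider the determinant of the $N-1+m$ functionals $\varphi_j$ and $\sigma_w$
in a fixed basis of $E$. We evaluate it in two ways.

First, change to the basis consisting of the rows $bT_w^p$, with $b$ running
over a fixed basis of $V$, and the $pr$ monomial rows of degree less than $p$.
As shown after Eq.~(\ref{split}), this introduces only a nonzero factor
independent of $w$. The functionals $\rem_w$ vanish on the first group and
give the unit matrix on the second. By Eq.~(\ref{absorb}), what remains is the
determinant of $\rho_1,\dots,\rho_N$ and $\eta$ on $V$. Let the basis of $V$
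begin with the occupied operators, on which $\eta$ vanishes. The result is
then a nonzero constant times $\Psi$.

Second, since $\Psi\neq0$ at the present position, the $\varphi_j$ are
independent on $E$, and their common null space has dimension $m$. Take a
basis $\Gamma_1,\dots,\Gamma_m$ of it and complete this to a basis of $E$. The
matrix is again block triangular, and comparison with the first evaluation
gives, for all $w$,
\begin{equation}
\Psi=C\,\Det\big[\sigma_w(\Gamma_\alpha)\big]_{\alpha=1,\dots,m}\;,
\label{small}
\end{equation}
where $C\neq0$ and the $\Gamma_\alpha$ depend only on the other electrons.
This is the desired representation.

To prove (ii) we must produce the $\Gamma_\alpha$, for any $i$, without
solving a large linear system. Let ${\cal M}$ be the set of all polynomial
rows annihilated by every $\rho_j$, and ${\cal M}'$ the set annihilated by
every $\varphi_j$. Both are modules, i.e., vector spaces closed under
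multiplication by $z$, because $\rho_j(zb)=z_j\rho_j(b)$ and likewise for
$\varphi_j$. An $r\times r$ polynomial matrix $B$, with rows $B_s$ of heights
$\delta_s$, is a {\em reduced basis} of a module if the module consists of the
polynomial combinations $\sum_sa_s(z)B_s$, and each such combination has
height $\max_s(\deg a_s+\delta_s)$ \cite{Forney}. In that case,
\begin{equation}
\{z^aB_s:\;a\geq0,\;a+\delta_s\leq e\}
\label{span}
\end{equation}
is a vector space basis for the elements of height at most $e$. The array in
(ii) is a reduced basis of ${\cal M}$ with respect to $H$, together with its
heights.

It follows from the definition that the rule for the height is preserved when
a constant multiple of one row is added to another of equal or greater height.
It is also preserved when a row is multiplied, or exactly divided, by $z-w$,
with $\delta_s$ raised or lowered by one. We use these facts in two standard
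operations \cite{Forney,VBB}.

{\em Restriction} imposes the vanishing of a linear functional $f$ that obeys
$f(zb)=wf(b)$ on the module. If $f$ vanishes on all rows, nothing is done.
Otherwise, choose a row $B_\pi$ of least height among those with $f\neq0$, and
subtract multiples of it from the others so that $f$ vanishes on them. Then
$f(\sum_sa_sB_s)=a_\pi(w)f(B_\pi)$. Multiplying $B_\pi$ by $z-w$ therefore
gives a reduced basis of the null space of $f$, and $\Det B$ gains a factor
$z-w$.

{\em Release} applies when $\Det B(w)=0$. Find a constant row $\gamma\neq0$
with $\gamma B(w)=0$, choose $B_\pi$ of greatest height among the rows with
$\gamma_\pi\neq0$, and replace it by $\gamma B/(z-w)$. This gives a reduced
basis of a larger module, and $\Det B$ loses a factor $z-w$.

For the initialization, take the rows representing the $Z_\beta$ with $d=D$,
of height $1-n-2q$, and the unit rows of the other $kt$ entries, of height
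zero. By Eq.~(\ref{G}) they form a reduced basis of the module of all rows,
with constant determinant. Restrict it successively by $\rho_1,\dots,\rho_N$.
The $z_j$ are distinct, since $\Psi$ is antisymmetric and nonzero. No
restriction is empty, because at the $j$th stage the module contains the row
$(\prod_{l<j}(z-z_l),0,\dots,0)$, on which $\rho_j\neq0$. Two bases of a
module have proportional determinants, so every basis of ${\cal M}$ has
$\Det B\propto\prod_j(z-z_j)$. By the same argument, every basis of
${\cal M}'$ has determinant proportional to $Q$.

We also note that every reduced basis of ${\cal M}$ has $\delta_s\leq1$ for
all $s$. The $\rho_j$ are independent on $V$, and hence on the space of rows
with $H\leq1$, which has $r$ more dimensions. So ${\cal M}$ has $r$ more
independent elements with $H\leq1$ than with $H\leq0$. According to
Eq.~(\ref{span}), this difference counts the rows with $\delta_s\leq1$.

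A move of the $i$th electron from $w$ to $w'$ now proceeds in three stages.

(a) Form $BT_w^p$. By Eqs.~(\ref{height}) and (\ref{absorb}), it is reduced
with respect to $H'$, with the same $\delta_s$, and its rows lie in
${\cal M}'$. Since $\Det T_w=(z-w)^r$, its determinant is proportional to
$(z-w)^{pr+1}Q$. Release it $pr+1$ times at $w$. The rows remain in
${\cal M}'$, because $z_j\neq w$ for $j\neq i$, and the resulting matrix $B'$
has determinant proportional to $Q$. It thus differs from a basis of
${\cal M}'$ by a polynomial matrix of constant nonzero determinant, and is
itself a reduced basis of ${\cal M}'$.

(b) Read off the $\Gamma_\alpha$ from $B'$ by Eq.~(\ref{span}) with $e=0$. By
Eq.~(\ref{small}), the Metropolis ratio is
\begin{equation}
\left|\frac{\Phi_{CF}(w')}{\Phi_{CF}(w)}\right|^2=
\left(\frac{1+|w|^2}{1+|w'|^2}\right)^{2q+2D}
\left|\frac{\Det[\sigma_{w'}(\Gamma_\alpha)]}
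{\Det[\sigma_{w}(\Gamma_\alpha)]}\right|^2\;.
\end{equation}
If the move is rejected, the old $B$ is kept.

(c) If it is accepted, then $\Psi\neq0$ at the new configuration. Let $c$
denote the remainder on division by $T_{w'}$, and restrict $B'$ by its
components $c_r,c_{r-1},\dots,c_1$, in this order. By Eq.~(\ref{c}),
$c_s(zb)-w'c_s(b)$ is either zero or $-c_{s+1}(b)$, so each component is an
admissible functional on the null space of those before it. All rows are now
divisible by $T_{w'}$. Divide them, letting each quotient inherit the height
of its dividend. After $p$ such rounds we have a basis of the rows $b$ for
which $bT_{w'}^p\in{\cal M}'$, and by Eq.~(\ref{height}) it is reduced with
respect to $H$. By Eq.~(\ref{absorb}), these are the rows annihilated by the
new $\rho_j$ with $j\neq i$. A last restriction, by the new $\rho_i$, gives a
reduced basis of the new ${\cal M}$.

It remains to count the operations. Releases only lower the heights and
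restrictions only raise them, while the heights are at most one before and
after the move. They are therefore at most one throughout, and the same is
true during initialization. By Eqs.~(\ref{Z}) and (\ref{G}), the first $n$
entries of any row then have degree at most $2q+2n+p$, and the others at most
$p+1$. As $n(2q+2n)\leq2(N+h)$, a row consists of $O(N+m)$ numbers. It takes
$O(N+m)$ operations to multiply or divide a row by $T_w$, to evaluate it at a
point, or to apply one $\eta$ to it.

The functional $\rho_i$ also requires the vector $(XQ^p)(w)$. The first $t$
Taylor coefficients of $Q^p$ at $w$ follow in $O(ptN)$ operations, by
multiplying its linear factors and truncating. The $kt$ coefficient
polynomials of the additional operators are evaluated at $w$, and their
commutators with $z$ have the same coefficients with shifted order. The whole
vector thus costs $O(m(N+m))$.

A restriction costs $O(r(N+m))$, and a release costs a further $O(r^3)$ for
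the null vector. A move involves at most $pr+1$ of each, and $2pr$
multiplications or divisions of a row by $T_w$ or $T_{w'}$. The two matrices
in stage (b) cost $O(m(p+h+1)(N+m))$, and their determinants $O(m^3)$. The
total is $O(m^2N+m^4)$. Initialization consists of $N$ restrictions, each with
its vector $(XP_j^p)(z_j)$, and costs $O(mN(N+m))$. This proves (ii).

The power of $N$ cannot be lowered, as the classical argument of Motzkin and
Belaga \cite{Motzkin} shows. Suppose that the $z_j$ with $j\neq i$ are
algebraically independent over the rationals, which is true with probability
one. Consider any fixed sequence of $\tau$ arithmetic operations that yields a
nonzero constant multiple of $\Psi(w')$ from $w'$ and from numbers prepared in
advance, at any expense, from the other coordinates. At most $2\tau$ prepared
numbers are used. The output is a nonzero rational function of $w'$ over the
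field they generate, and it vanishes at each of the $N-1$ points $z_j$. These
points are thus algebraic over that field, which requires
\begin{equation}
\tau\geq(N-1)/2\;.
\end{equation}

As a check of Eq.~(\ref{small}), take one filled level. Then $r=1$, $S=0$, the
space $E$ consists of the polynomials of degree less than $N+p$, and the
$\Gamma_\alpha$ are $z^aQ$ with $a=0,\dots,p$. Changes of basis with unit
determinant replace them by $(z-w)^aQ$ and express the remainders in powers of
$z-w$. The matrix becomes triangular, with $p$ diagonal entries $Q(w)$ and a
last one $Q(w)^{p+1}$. This gives $\Psi\propto Q(w)^{2p+1}$, the Laughlin wave
function.

Table I lists the consequences for the states of most common interest. In each
of them $n^2\leq N+1$, so the term $m^4$ is of no higher order than $m^2N$ at
fixed $p$. The ground states at 2/5 and 3/7 require determinants of order 3
and 4, however large the system. The particle-hole states that define their
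transport gaps \cite{JK} require order 9 and 12. For given $n$, a sweep over
all electrons costs $O(N^2)$ in place of $N^4$, the same order as one
evaluation of the Coulomb energy. At the other extreme, the Fermi sea with
$q=0$ and $N=n^2$ costs $O(N^2)$ per step, the same order as the rank one
update of an unprojected Slater determinant.

These are counts of operations in exact arithmetic. We have not implemented
the method or analyzed its rounding errors, and we report no timings. In
floating point work the basis can be rebuilt periodically, at a cost no
greater in order than the bound for one sweep. Our results concern a single
Slater determinant with $q\geq0$. They do not cover the torus, or the reverse
flux states at $n/(2pn-1)$, for which the order of the operators grows like
$N/n$. The lower bound applies to exact evaluation and does not exclude faster
approximate schemes.

In summary, the dependence of a JK wave function on one electron is carried by
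a determinant whose order is set by the number of $\Lambda$ levels and
excitations. This lowers the cost of an exact Monte Carlo step at
$\nu=n/(2pn+1)$ from cubic to linear in the number of electrons, which is the
best possible order.

\bigskip
{\bf Table Caption}

Table I. The order $m$ of the determinant in Eq.~(\ref{small}), and the number
of operations per Metropolis step at fixed $p$. Quasiparticles occupy the
lowest empty $\Lambda$ level, so that $t=n+1$. Recomputing the JK determinant
by elimination takes order $N^3$ operations in every case.

\begin{center}
\begin{tabular}{|l|c|c|c|c|} \hline
state & $k$ & $h_0$ & $m$ & cost per step \\ \hline\hline
$n$ filled $\Lambda$ levels & 0 & 0 & $pn+1$ & $O(n^2N)$ \\ \hline
one quasihole & 0 & 1 & $pn+2$ & $O(n^2N)$ \\ \hline
one quasiparticle & 1 & 0 & $p(2n+1)+n+1$ & $O(n^2N)$ \\ \hline
particle-hole pair & 1 & 1 & $p(2n+1)+n+2$ & $O(n^2N)$ \\ \hline
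Fermi sea, $N=n^2$ & 0 & 0 & $p\sqrt{N}+1$ & $O(N^2)$ \\ \hline
\end{tabular}

\vspace{0.5cm}
TABLE I
\end{center}

\begin{thebibliography}{99}
\bibitem{disk} The same proof covers the compact states on the disk, with
occupied operators $z^a\partial^{s-1}$, $0\leq a<N_s$, and
$N_1\geq\dots\geq N_n\geq1$. Take $r=n$, $h=0$,
$H(b)=\max_s(\deg b_s-N_s+1)$ and $H'=H-p$. Equation~(\ref{height}) holds
because multiplication by $S$ does not raise $H$, and the unit rows serve as
the initial reduced basis.
\end{thebibliography}

\end{document}
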